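\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lb}{\mathsf{L}}
\newcommand{\mono}{\hookrightarrow}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
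\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Factorizations into spherical twists and exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco proved that the twist of a Fourier--Mukai functor $\Db(Y)\to\Db(X)$ is the product of the twists along the images of a full exceptional sequence, under a condition on the morphisms between its terms. We prove converses. For a conservative functor with invertible twist and Calabi--Yau target, the condition is automatic and the relation characterizes fullness. If $\dim Y<\dim X$, every factorization of the twist into spherical twists which respects the natural morphisms from the identity comes from a unique full exceptional sequence. In particular, the full exceptional sequences on any smooth projective variety correspond to the factorizations of a single autoequivalence by objects supported on it. For a Calabi--Yau hypersurface in $\Ps^n$, $n\ge4$, we show that the factorizations of $\so(-n-1)[2]\otimes-$ with nonzero natural morphism from the identity are exactly those coming from full exceptional sequences on $\Ps^n$.
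\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth projective variety of dimension $d\ge1$. An object $\Sp\in\Db(X)$ is \emph{spherical} if $\Sp\otimes\omega_X\iso\Sp$ and $\Hom^*(\Sp,\Sp)\iso\K\oplus\K[-d]$. Seidel and Thomas \cite{ST} attached to it an element $\T_\Sp\in\Aut(\Db(X))$, the \emph{spherical twist}. More generally, a Fourier--Mukai functor $F\colon\Db(Y)\to\Db(X)$ with right adjoint $R$ has a \emph{twist} $\T_F:=\cone(FR\to\id)$, and $\T_\Sp$ is the case where $Y$ is a point.

The main theorem of Canonaco's paper \cite[Theorem 4.2]{Ca} relates these twists. If $(\E_0,\dots,\E_m)$ is a full exceptional sequence in $\Db(Y)$ and $F$ induces isomorphisms
\begin{equation}\label{cond}
\Hom^*(\E_i,\E_j)\mor{\sim}\Hom^*(F\E_i,F\E_j)\qquad\text{for }i<j,
\end{equation}
then
\begin{equation}\label{rel}
\T_{F\E_0}\circ\cdots\circ\T_{F\E_m}\iso\T_F.
\end{equation}
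Write $\Lb_{\mathcal F}:=\mathcal F\otimes-$. For a hypersurface $f\colon X\mono Y$ with $\omega_Y\iso\so_Y(-X)$, the theorem gives
\begin{equation}\label{relf}
\T_{f^*\E_0}\circ\cdots\circ\T_{f^*\E_m}\iso\Lb_{\so_X(-X)[2]},
\end{equation}
which extends a relation of Canonaco and Karp \cite{CK}. For a hypersurface $g\colon Y\mono X$ with $g^*\omega_X\iso\so_Y$, it gives
\begin{equation}\label{relg}
\T_{g_*\E_0}\circ\cdots\circ\T_{g_*\E_m}\iso\Lb_{\so_X(Y)}.
\end{equation}

Addington and Aspinwall \cite{AA}, Halpern-Leistner and Shipman \cite[Theorem 4.14]{HS}, and Kuznetsov and Perry \cite[Theorem A.1]{KP} proved versions of \eqref{rel} for semiorthogonal decompositions. All of them start from a decomposition satisfying a condition like \eqref{cond}. Barbacovi \cite{Ba} showed that any product of spherical twists is the twist of a functor from a category glued for the purpose. This leaves open whether a product which is isomorphic to a \emph{given} $\T_F$ has anything to do with $Y$. The closest result we know in that direction is due to Nordskova and Van den Bergh \cite{NV}. Using stability conditions, they determine the group generated by the spherical twists on a K3 surface of Picard rank one, and the Hurwitz orbit of the relation \eqref{relf} in it.

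Here we prove a converse to Canonaco's theorem, in all dimensions. A \emph{factorization} of $\Phi\in\Aut(\Db(X))$ is a nonempty sequence $(\Sp_0,\dots,\Sp_m)$ of spherical objects such that $\T_{\Sp_0}\circ\cdots\circ\T_{\Sp_m}\iso\Phi$. Every twist, and hence every product of twists, receives a natural morphism from $\id$. We call the factorization \emph{nondegenerate} if this morphism is not zero. This is automatic unless $\omega_X$ is torsion and the $\Sp_i$ generate $\Db(X)$ (lemma \ref{nondeg}). A factorization of $\T_F$ is \emph{pointed} if the isomorphism can be chosen to commute with the morphisms from $\id$.

Suppose that $\T_F$ is an autoequivalence, that $\omega_X\otimes F\iso F$, and that $F$ is \emph{conservative}, i.e.\ kills no nonzero object of $\Dqc(Y)$. Our main result (theorem \ref{mthm}) says the following.
\begin{enumerate}
\item Condition \eqref{cond} holds for every exceptional sequence, and \eqref{rel} holds if and only if the sequence is full.
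\item If $\dim Y<d$, or if $\dim Y=d$ and $\kappa(Y)=-\infty$, then $F$ induces a bijection between the full exceptional sequences in $\Db(Y)$ and the pointed factorizations of $\T_F$.
\end{enumerate}
In (2) we assume neither that the spherical objects lie in the image of $F$, nor that $Y$ has any exceptional object. For \eqref{relg} we obtain a bijection between the full exceptional sequences on $Y$ and all the factorizations of $\Lb_{\so_X(Y)}$ by objects supported on $Y$ (corollary \ref{push}). Every smooth projective variety $Y$ admits such an embedding.

The functor $f^*$ in \eqref{relf} is not conservative, and needs further arguments. Over $\C$ we prove that \eqref{relf} also characterizes fullness (proposition \ref{pull}). For $Y=\Ps^n$ with $n\ge4$, for instance when $X$ is a quintic threefold, we prove that every nondegenerate factorization of $\Lb_{\so_X(-X)[2]}$ is the restriction of a unique full exceptional sequence (theorem \ref{proj}). We do not know whether degenerate factorizations exist in this case; see remark \ref{open}.

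The proof compares $\Db(Y)$ with the directed category $\cD$ of the given spherical objects, which has a full exceptional sequence by construction. In section \ref{comp} we show that the natural functor $\cD\to\Db(X)$ has the right twist, together with its morphism from $\id$. It then remains to recover a functor from these data. Segal \cite{Se} suggested that this might be possible, and Christ \cite{Ch} showed that it is not in general, because the multiplication of the associated monad can vary. In section \ref{recon} we give a vanishing condition under which the multiplication is unique, and in section \ref{main} we check that it follows from our hypotheses. For hypersurfaces in $\Ps^n$, in section \ref{appl}, we instead recover $\Ps^n$ as an orbit of $\Aut(\cD)$ in a moduli space of objects of $\cD$.

\subsection*{Notation}
The base field $\K$ is algebraically closed. Varieties are connected, smooth and projective; unlike \cite{Ca}, we do not treat stacks. The variety $X$ always has dimension $d\ge1$. The diagonal morphism is $\delta$, and $\so_\Delta:=\delta_*\so$.

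A \emph{category} is a saturated dg category, with Serre functor $\Se$. Functors, their morphisms and their cones are taken at the dg level, so between derived categories of varieties we are working with kernels. Two Fourier--Mukai autoequivalences which are isomorphic as exact functors have isomorphic kernels \cite[Theorem 5.14]{H}. For objects and for functors we write $\Hom^j(A,B):=\Hom(A,B[j])$ and $\Hom^*:=\bigoplus_j\Hom^j$. ``Generate'' allows direct summands. The general results we quote are stated in the appendix as (A1)--(A7).

\section{Composition of twists}\label{comp}

In this section and the next, $F\colon\cA\to\Db(X)$ is a functor with left adjoint $L$ and right adjoint $R$. Its twist and its \emph{cotwist} $C$ are defined by the triangles
\[FR\mor{\epsilon}\id\mor{\sigma_F}\T_F,\qquad \id\mor{\eta}RF\to C.\]
Taking left adjoints in the second one gives a triangle $C^L\to LF\to\id$. An endofunctor with a morphism from $\id$ is called \emph{pointed}, and so is a morphism compatible with these structures. A composition of pointed functors is pointed.

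\begin{lemm}\label{adj}
For all $j$ and all $r\ge0$ there is an exact sequence
\[\Hom^j(\id,C^r)\to\Hom^j(L,C^rL)\to\Hom^j(\id,C^{r+1}).\]
\end{lemm}

\begin{proof}
Apply $\Hom^j(-,C^r)$ to $C^L\to LF\to\id$, and use the adjunction isomorphisms $\Hom^j(LF,C^r)\iso\Hom^j(L,C^rL)$ and $\Hom^j(C^L,C^r)\iso\Hom^j(\id,C^{r+1})$.
\end{proof}

\begin{coro}\label{onedim}
Assume that $R\iso CL$ and that $\Hom^j(\id,C^r)=0$ for $j=0,1$ and $r=1,2$. Then $\sigma_F$ is a basis of $\Hom(\id,\T_F)$. Hence a factorization of $\T_F$ is pointed if and only if it is nondegenerate.
\end{coro}

\begin{proof}
By \ref{adj}, $\Hom^j(\id,FR)\iso\Hom^j(L,CL)$ vanishes for $j=0,1$. So composition with $\sigma_F$ is a bijection $\K=\Hom(\id,\id)\to\Hom(\id,\T_F)$.
\end{proof}

The next statement is the known factorization of twists, with the error term retained and the morphisms from $\id$ taken into account. Its proof follows the pattern of \cite[Lemma 4.1]{Ca}.

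\begin{prop}\label{sod}
Let $\cA=\langle\cA_0,\cA_1\rangle$ be a semiorthogonal decomposition, with $\Hom^*(\cA_1,\cA_0)=0$. Let $P_i\colon\cA\to\cA_i\subseteq\cA$ be right adjoint to the inclusion, and let $\T_i$ be the twist of $F|_{\cA_i}$. There is a triangle
\[\T_F\mor{\theta}\T_0\T_1\to FP_0CP_1R[2]\]
in which $\theta$ is pointed. In particular $\theta$ is an isomorphism if $\Hom^*(\cA_0,C\cA_1)=0$.
\end{prop}

\begin{proof}
We have $\T_i=\cone(FP_iR\to\id)$, and $Q:=\cone(P_1\to\id)$ takes values in $\cA_0$. Define $a$ by taking the cones of the rows in the left square of
\[\xymatrix{FP_1R\ar[r]\ar@{=}[d]&FR\ar[r]\ar[d]^{\epsilon}&FQR\ar[d]^a\\
FP_1R\ar[r]&\id\ar[r]&\T_1.}\]
Then $\cone(a)\iso\T_F$, and the resulting morphism $\T_1\to\T_F$ is pointed. By adjunction the diagram gives a morphism of triangles
\[\xymatrix{P_1R\ar[r]\ar[d]^{\eta}&R\ar[r]\ar@{=}[d]&QR\ar[d]^b\\
RFP_1R\ar[r]&R\ar[r]&R\T_1,}\]
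so $\cone(b)\iso CP_1R[1]$. Since $P_0QR\iso QR$, the morphism $b$ factors through $b_0\colon QR\to P_0R\T_1$, and $\cone(b_0)\iso P_0CP_1R[1]$. Thus $a$ is the composition
\[FQR\mor{Fb_0}FP_0R\T_1\to\T_1,\]
whose second arrow has cone $\T_0\T_1$. The octahedral axiom gives the required triangle, with $\theta$ compatible with the morphisms from $\T_1$.
\end{proof}

\begin{coro}\label{prod}
If a full exceptional sequence in $\cA$ satisfies \eqref{cond}, then there is a pointed isomorphism \eqref{rel}.
\end{coro}

\begin{proof}
Condition \eqref{cond} says that $\Hom^*(\E_i,C\E_j)=0$ for $i<j$. Apply \ref{sod} with $\cA_1=\langle\E_m\rangle$, and use induction on $m$.
\end{proof}

We say that $F$ is \emph{$\omega$-invariant} if $\Lb_{\omega_X}F\iso F$, and we set $\Sigma:=\Se_\cA[-d]$. By (A1), an $\omega$-invariant functor satisfies
\begin{equation}\label{RL}
R\iso\Sigma L.
\end{equation}
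The following lemma is a form of Barbacovi's computation of the cotwist \cite{Ba}.

\begin{lemm}\label{serre}
Let $F$ be $\omega$-invariant. If some full exceptional sequence in $\cA$ satisfies \eqref{cond} and has spherical images, then $C\iso\Sigma$.
\end{lemm}

\begin{proof}
The counit gives $\tau\colon RF\iso\Sigma LF\to\Sigma$. By (A3) we have $\tau\eta=0$, so $\tau$ factors through a morphism $C\to\Sigma$. We check that the induced maps
\[\Hom^*(\E_i,C\E_j)\to\Hom^*(\E_i,\Sigma\E_j)\]
are bijective. For $i<j$ both sides vanish. In general, Serre duality identifies the map $\Hom^*(\E_i,RF\E_j)\to\Hom^*(\E_i,\Sigma\E_j)$, up to shift, with the transpose of
\[F\colon\Hom^*(\E_j,\E_i)\to\Hom^*(F\E_j,F\E_i).\]
For $i>j$ this is bijective and $\Hom^*(\E_i,\E_j)=0$, which gives the claim. For $i=j$ we get a surjection between one-dimensional spaces.
\end{proof}

Let $\Sp_0,\dots,\Sp_m\in\Db(X)$ be spherical. Their directed category (see \cite{Sei}) is the dg category with objects $D_0,\dots,D_m$ in which the complex of morphisms from $D_i$ to $D_j$ is $\mathrm{R}\!\Hom(\Sp_i,\Sp_j)$ for $i<j$, is $\K$ for $i=j$, and is $0$ for $i>j$. We denote by $\cD$ its category of perfect modules, and by
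\[F'\colon\cD\to\Db(X),\qquad F'D_i=\Sp_i,\]
the natural functor, with adjoints $L'$, $R'$ and cotwist $C'$. The sequence $(D_0,\dots,D_m)$ is full exceptional and satisfies \eqref{cond}. So \ref{prod} gives a pointed isomorphism
\begin{equation}\label{dirtw}
\T_{F'}\iso\T_{\Sp_0}\circ\cdots\circ\T_{\Sp_m}.
\end{equation}

\begin{rema}\label{twoseq}
Suppose that a full exceptional sequence in $\cA$ satisfies \eqref{cond} and $F\E_i\iso\Sp_i$. Then $F$ induces a quasi-equivalence of directed dg categories, hence an equivalence $G\colon\cA\to\cD$ with $G\E_i\iso D_i$ and $F'G\iso F$. Therefore any two such sequences differ by an autoequivalence $\alpha$ of $\cA$ with $F\alpha\iso F$.
\end{rema}

\begin{lemm}\label{nondeg}
A factorization $(\Sp_0,\dots,\Sp_m)$ is nondegenerate if the $\Sp_i$ do not generate $\Db(X)$. This is always so if $\omega_X$ is not torsion.
\end{lemm}

\begin{proof}
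If $\sigma_{F'}=0$, every object $B$ is a summand of $F'R'B$, so the $\Sp_i$ generate. In that case some $\Sp_i$ has a cohomology sheaf $\mathcal H$ of rank $r>0$. Taking determinants in $\mathcal H\otimes\omega_X\iso\mathcal H$ gives $\omega_X^r\iso\so_X$.
\end{proof}

\begin{lemm}\label{equiv}
Assume that $F'\iso F\pi$, where $F$ is $\omega$-invariant and $\pi\colon\cD\to\cA$ has a fully faithful left or right adjoint. Then $\pi$ is an equivalence. Hence $(\pi D_0,\dots,\pi D_m)$ is a full exceptional sequence with images $\Sp_0,\dots,\Sp_m$.
\end{lemm}

\begin{proof}
The kernel of $\pi$ and the image of the adjoint form, in some order, a semiorthogonal decomposition of $\cD$. The functor $F'$ is $\omega$-invariant, so $C'\iso\Se_\cD[-d]$ by \ref{serre}. If $\pi A=0$, then $C'A\iso A[1]$, whence $\Se_\cD A\iso A[d+1]$. By Serre duality the decomposition is therefore orthogonal. Each $D_i$ is indecomposable and $\pi D_i\ne0$, so it lies in the image of the adjoint. As the $D_i$ generate, this image is $\cD$.
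\end{proof}

\section{Reconstruction of a functor via its twist}\label{recon}

We call $F$ \emph{conservative} if its extension $\Ind\cA\to\Dqc(X)$ kills no nonzero object. Equivalently, the image of $L$ generates $\cA$; by (A1) we may replace $L$ by $R$. The restriction of a conservative functor to an admissible subcategory is conservative.

\begin{lemm}\label{sph}
If $F$ is conservative and $\T_F$ is an equivalence, then $C$ is an equivalence and $R\iso CL$.
\end{lemm}

\begin{proof}
Write $\T=\T_F$. Let $\gamma\colon L\T[-1]\to R$ be adjoint to the connecting morphism $\partial\colon\T[-1]\to FR$. By (A4) it suffices to show that $\gamma$ is an isomorphism.

Fix $B,B'\in\Db(X)$. Put $U:=\Hom^*(FRB,FRB')$, and let $V\subseteq U$ be the image of $\Hom^*(RB,RB')$ under $F$. The composition
\[\Hom^*(RB,RB')\mor{F}U\mor{\epsilon_{B'}\circ-}\Hom^*(FRB,B')\]
is the adjunction isomorphism. So the first map is injective, and the second is surjective with kernel complementary to $V$.

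Regard $\epsilon_B$ and $\epsilon_{B'}$ as objects of the dg category of arrows. By the surjectivity just noted, the graded space of morphisms between them is
\[N=\{(w,v)\in U\oplus\Hom^*(B,B')\mid\epsilon_{B'}w=v\epsilon_B\}.\]
Let $N_0\subseteq N$ consist of the pairs $(FRv,v)$. The first projection identifies $N/N_0$ with $U/V$. The triangle of arrows $\id_{FRB'}\to\epsilon_{B'}\to(0\to\T B')$ gives a long exact sequence
\[\cdots\to\Hom^*(B,FRB')\to N\to\Hom^*(\T B,\T B')\to\cdots,\]
in which $h\mapsto(h\epsilon_B,\epsilon_{B'}h)$ and $(FRv,v)\mapsto\T v$. Since $\T$ is fully faithful, $N_0$ maps bijectively onto the third term. Hence $h\mapsto h\epsilon_B$ induces a bijection $\Hom^*(B,FRB')\to U/V$.

The triangle $\T B[-1]\to FRB\to B$ now shows that composition with $\partial_B$ maps $V$ bijectively onto $\Hom^*(\T B[-1],FRB')$. This means that $\Hom^*(\gamma_B,RB')$ is bijective. The objects $RB'$ generate $\cA$, so $\gamma_B$ is an isomorphism.
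\end{proof}

\begin{lemm}\label{lift}
Let $F$ be conservative, let $\alpha$ be an endofunctor of $\cA$ with $F\alpha\iso F$, and let $A\in\cA$. If $\Hom(\alpha A,CA)=0$, then $\alpha A\iso A$. If $\Hom(\alpha,C)=0$, then $\alpha\iso\id$.
\end{lemm}

\begin{proof}
The sequence $\Hom(\alpha A,A)\mor{F}\Hom(F\alpha A,FA)\to\Hom(\alpha A,CA)$ is exact. So the isomorphism $F\alpha A\iso FA$ lifts to a morphism whose cone is killed by $F$, and is therefore zero. The same argument applies to functors.
\end{proof}

\begin{prop}\label{cotw}
Let $F$ be conservative and $\omega$-invariant, with $\T_F$ an equivalence. Then $C\E\iso\Sigma\E$ for every exceptional object $\E$. If moreover $\Hom(\id,\Sigma)=0$, then $C\iso\Sigma$.
\end{prop}

\begin{proof}
By \ref{sph} and \eqref{RL}, $\alpha:=\Sigma^{-1}C$ is an autoequivalence with $\alpha L\iso L$. Taking right adjoints gives $F\alpha^{-1}\iso F$, hence $F\alpha\iso F$. Now
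\[\Hom(\alpha\E,C\E)\iso\Hom(\alpha\E,\Sigma\alpha\E)\iso\Hom^d(\E,\E)^\vee=0,\]
and $\Hom(\alpha,C)\iso\Hom(\id,\Sigma)$. Both claims follow from \ref{lift}.
\end{proof}

\begin{prop}\label{monad}
Let $F$ be conservative, and assume that
\begin{equation}\label{van}
\Hom^j(\id,C^r)=0\qquad\text{for }j\le0\text{ and }r\ge1.
\end{equation}
Let $F'\colon\cA'\to\Db(X)$ be any functor for which there is a pointed isomorphism $\T_{F'}\iso\T_F$. Then $F'\iso F\pi$ for a functor $\pi\colon\cA'\to\cA$ with fully faithful left adjoint.
\end{prop}

\begin{proof}
The pointed isomorphism gives an isomorphism $F'R'\iso FR$ compatible with the counits. Taking left adjoints, we get an isomorphism between $M:=FL$ and $F'L'$ compatible with the units. We first show that the two are equivalent as monads.

Set $\bar M:=\cone(\id\to M)$. Since $L\to LFL\to L$ is the identity, $L\bar M\iso C^LL$. For $s\ge1$ and $j\le0$, \ref{adj} and \eqref{van} give
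\[\Hom^j(\bar M^s,M)\iso\Hom^j(L\bar M^s,L)\iso\Hom^j(L,C^sL)=0.\]
The cone of the unit $\id\to M^r$ is an iterated extension of functors $\bar M^s$ with $1\le s\le r$. So it has no nonzero morphism to $M[j]$ for $j\le0$. The space of pointed morphisms $M^r\to M$ is nonempty, as it contains the multiplication, and the vanishing shows that it is contractible for every $r\ge0$.

In other words, $M$ is a final object in the monoidal $\infty$-category formed by its powers and their pointed morphisms. An algebra whose underlying object is final is a final algebra \cite[\S3.2.2]{L}. Hence any two monad structures on $M$ with the given unit are equivalent.

By (A5), $\Ind\cA$ is the category of $M$-modules. The comparison functor of $F'$ is therefore a functor $\pi\colon\Ind\cA'\to\Ind\cA$ with $F\pi\iso F'$. It preserves limits and colimits, because $F$ and $F'$ do and $F$ is conservative. Its left adjoint $\pi^L$ satisfies $\pi^LL\iso L'$. The unit $L\to\pi\pi^LL$ is an isomorphism, since $F$ turns it into the isomorphism $FL\iso F'L'$. As the image of $L$ generates, $\pi^L$ is fully faithful. Finally $\pi^L(\cA)\subseteq\cA'$ because $\pi^LL\iso L'$, and $\pi(\cA')\subseteq\cA$ by (A2).
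\end{proof}

\begin{lemm}\label{triv}
If $F$ is conservative and $\T_F\iso\id$, then $\cA=0$.
\end{lemm}

\begin{proof}
The morphism $\sigma_F$ is a scalar. If it is not zero, then $FR=0$, so $R=0$ and $\cA=0$.

Suppose that it is zero. Then $M=FL\iso\id\oplus\id[1]$, with unit the first inclusion. The complex $\Lambda':=\mathrm{R}\!\Hom(\id,M)$ is a dg algebra with $H^{-1}=\K$ and no cohomology in lower degrees, and $\Lambda'\otimes\id\to M$ is a morphism of monads. Let $\Lambda\subseteq\Lambda'$ be the dg subalgebra spanned by $1$, the elements of negative degree and their differentials. Then $\Lambda\otimes\id\to M$ is an equivalence, and $\Lambda$ is quasi-isomorphic to $\K[e]/(e^2)$ with $\deg e=-1$.

By (A5), $\Ind\cA$ is the category of $\Lambda$-modules in $\Dqc(X)$. Let $A$ be $\so_X$ with the action given by the augmentation $\Lambda\to\K$. By (A2) it belongs to $\cA$. But
\[\Hom^*(A,A)\iso H^*(X,\so_X)\otimes\Ext^*_\Lambda(\K,\K)\]
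is nonzero in every even degree $\ge0$, which contradicts the properness of $\cA$.
\end{proof}

\section{Main Theorem}\label{main}

Sequences of objects are considered up to termwise isomorphism.

\begin{theo}\label{mthm}
Let $F\colon\Db(Y)\to\Db(X)$ be a conservative, $\omega$-invariant Fourier--Mukai functor whose twist is an autoequivalence.
\begin{enumerate}
\item Every exceptional sequence $(\E_0,\dots,\E_m)$ in $\Db(Y)$ satisfies \eqref{cond} and has spherical images. It is full if and only if
\[\T_{F\E_0}\circ\cdots\circ\T_{F\E_m}\iso\T_F.\]
\item Assume that $\dim Y<d$, or that $\dim Y=d$ and $\kappa(Y)=-\infty$. Then $(\E_i)\mapsto(F\E_i)$ is a bijection from the full exceptional sequences in $\Db(Y)$ to the pointed factorizations of $\T_F$.
\item Assume that $\dim Y\le d-2$, or that $\dim Y=d-1$ and $H^0(Y,\omega_Y)=0$. Then the pointed factorizations of $\T_F$ are exactly the nondegenerate ones.
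\end{enumerate}
\end{theo}

\begin{proof}
(1) By \ref{cotw} and Serre duality, for every $A\in\Db(Y)$ there is a triangle
\[\Hom^*(A,\E_j)\mor{F}\Hom^*(FA,F\E_j)\to\Hom^*(A,C\E_j)\iso\Hom^*(\E_j,A)^\vee[-d].\]
Taking $A=\E_i$ with $i<j$ gives \eqref{cond}. Taking $A=\E_j$, and using $\omega$-invariance, shows that $F\E_j$ is spherical.

Put $\cA_1:=\langle\E_0,\dots,\E_m\rangle$ and $\cA_0:=\cA_1^\perp$. The third term of the triangle vanishes for $A\in\cA_0$. So \ref{sod} and \ref{prod} give
\begin{equation}\label{resid}
\T_F\iso\T_0\circ\T_{F\E_0}\circ\cdots\circ\T_{F\E_m},
\end{equation}
where $\T_0$ is the twist of $F|_{\cA_0}$. The relation in the statement is thus equivalent to $\T_0\iso\id$, and by \ref{triv} to $\cA_0=0$.

(2) Put $c:=d-\dim Y$. The kernel of $\Sigma^r$ is $\delta_*\omega_Y^r[-rc]$, so
\begin{equation}\label{ext}
\Hom^j(\id,\Sigma^r)=\Ext^{j-rc}_{Y\times Y}(\so_\Delta,\delta_*\omega_Y^r).
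\end{equation}
This vanishes for $j\le0$ and $r\ge1$: either the degree is negative, or $j=c=0$ and the group is $H^0(Y,\omega_Y^r)=0$. By \ref{cotw} we get $C\iso\Sigma$, and so \eqref{van} holds.

A full exceptional sequence gives a pointed factorization by (1) and \ref{prod}. Conversely, let $(\Sp_0,\dots,\Sp_m)$ be a pointed factorization, and let $F'\colon\cD\to\Db(X)$ be the functor from its directed category. By \eqref{dirtw} and \ref{monad}, $F'\iso F\pi$ where $\pi$ has a fully faithful left adjoint. By \ref{equiv} the $\Sp_i$ are the images of a full exceptional sequence.

For injectivity, by (1), \ref{twoseq} and \ref{lift} it suffices to show that $\Hom(\alpha,C)=0$ for every autoequivalence $\alpha$ with $F\alpha\iso F$. Consider the triangles $C^r\to C^rRF\to C^{r+1}$. For $j\le0$ and $r\ge1$, they and \eqref{van} give
\[\Hom^j(\alpha,C^rRF)\iso\Hom^j(\id,C^rRF\alpha^{-1})\iso\Hom^j(\id,C^rRF)=0.\]
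So the maps $\Hom^{j-1}(\alpha,C^{r+1})\to\Hom^j(\alpha,C^r)$ are surjective, and $\Hom(\alpha,C)$ is a quotient of $\Hom^{-r}(\alpha,C^{r+1})$ for every $r\ge1$. This group is zero for large $r$, because the kernel of $\alpha$ is bounded and that of $C^{r+1}$ is a sheaf placed in degree $\ge0$.

(3) We have $R\iso CL$ and $C\iso\Sigma$ as before, and now \eqref{ext} also vanishes for $j=1$ and $r\ge1$. Apply \ref{onedim}.
\end{proof}

\begin{rema}
Let $F$ be $\omega$-invariant and $\dim Y\ne d+1$. Then the other hypotheses at the start of \ref{mthm} hold whenever Canonaco's theorem produces a factorization into spherical twists. Indeed $\T_F$ is then an equivalence, and $C\iso\Sigma$ by \ref{serre}. The connecting morphism $C[-1]\to\id$ lies in $\Ext^{d+1-\dim Y}(\delta_*\omega_Y,\so_\Delta)$, so its high powers vanish for degree reasons. It is an isomorphism on every object killed by $F$, so $F$ is conservative.
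\end{rema}

\begin{rema}
Conservativity cannot be omitted from (1). Let $X\subset\Ps^2$ be a smooth cubic, and let $Y$ be the blow-up of a point outside $X$, with exceptional curve $e$ and hyperplane class $h$. The restriction functor $F$ has twist $\Lb_{\so_X(-3)[2]}$. By \eqref{relf} for $\Ps^2$, the product of the twists along the images of the full exceptional sequence $(\so_Y,\so_Y(e),\so_Y(h),\so_Y(2h))$ is $\T_{\so_X}\circ\T_F\not\iso\T_F$.
\end{rema}

\section{Applications}\label{appl}

Theorem \ref{mthm}(2) applies, for example, to the pull-back along a ramified double cover $X\to Y$ with $\omega_X\iso\so_X$, in characteristic different from $2$. We concentrate on the two situations of \eqref{relf} and \eqref{relg}, beginning with the second.

\begin{coro}\label{push}
Let $g\colon Y\mono X$ be a hypersurface with $g^*\omega_X\iso\so_Y$. Then $g_*$ induces a bijection from the full exceptional sequences in $\Db(Y)$ to the factorizations of $\Lb_{\so_X(Y)}$ by objects set-theoretically supported on $Y$. If $h^0(X,\so_X(Y))=1$, these are all the nondegenerate factorizations.
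\end{coro}

\begin{proof}
The functor $g_*$ is conservative and $\omega$-invariant, and its twist is $\Lb_{\so_X(Y)}$ \cite[proof of Corollary 5.6]{Ca}. A morphism $\id\to\Lb_{\so_X(Y)}$ is a section of $\so_X(Y)$. For $\sigma_{g_*}$, and for the natural morphism of a factorization supported on $Y$, evaluation on $\so_x$ shows that this section has no zero outside $Y$. Its divisor is then a multiple of $Y$ linearly equivalent to $Y$, hence is $Y$. So the two sections are proportional, and the factorization is pointed. If $h^0(X,\so_X(Y))=1$, the same holds for every nondegenerate factorization. Now apply \ref{mthm}(2).
\end{proof}

For any variety $Y$ we can take $X=\Ps(\so_Y\oplus\omega_Y)$, with $Y$ the zero section of $\omega_Y$. Thus $Y$ has a full exceptional sequence if and only if $\Lb_{\so_X(Y)}$ is a product of twists along spherical objects supported on $Y$, and the number of factors is always the rank of $K_0(Y)$.

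By \eqref{cond}, the bijection takes mutations to the Hurwitz moves $(\Sp,\Sp')\mapsto(\T_\Sp\Sp',\Sp)$, as observed in \cite{NV} for anticanonical restrictions. So for a complex del Pezzo surface the factorization is unique up to Hurwitz moves and shifts, by the transitivity theorem of Kuleshov and Orlov \cite{KO}. For the variety constructed by Nordskova \cite{N} there are infinitely many Hurwitz orbits.

\begin{rema}
Some restriction on the factorizations is needed in \ref{mthm}(2) and \ref{push}. Let $X$ be an elliptic K3 surface with a smooth fibre $Y$ and a fibre $Y_1+Y_2$ of type $I_2$. By \eqref{relg} for the rational curves $Y_1$ and $Y_2$, the functor $\Lb_{\so_X(Y)}$ has a factorization of length $4$. But $Y$ has no exceptional object.
\end{rema}

From now on $\K=\C$, and $f\colon X\mono Y$ is a hypersurface with $\omega_Y\iso\so_Y(-X)$. The functor $F=f^*$ is $\omega$-invariant, its cotwist is $\Lb_{\omega_Y[1]}=\Sigma$, and its twist is $\Lb_{\so_X(-X)[2]}$ \cite[proof of Corollary 5.2]{Ca}.

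\begin{prop}\label{pull}
An exceptional sequence $(\E_0,\dots,\E_m)$ in $\Db(Y)$ is full if and only if it satisfies \eqref{relf}.
\end{prop}

\begin{proof}
Since $C\iso\Sigma$, the proof of \eqref{resid} applies. In its notation, we must show that $\T_0\iso\id$ implies $\cA_0=0$.

If the morphism $\id\to\T_0$ is a nonzero scalar, then $f^*$ vanishes on $\cA_0$. As in \ref{equiv}, the decomposition $\langle\cA_0,\cA_1\rangle$ is then orthogonal. Since $\Db(Y)$ is indecomposable \cite[Proposition 3.10]{H}, we get $\cA_0=0$.

Suppose that the morphism is zero. Then the kernel of $P_0f_*$, an object of $\Db(Y\times X)$, restricts to $\so_\Delta\oplus\so_\Delta[-1]$ on $X\times X$. So its support $Z$ meets $X\times X$ exactly in $\Delta$. For $x\in X$, the object $A:=P_0f_*\so_x$ has support $Z\cap(Y\times\{x\})$.

We claim that $x$ is not isolated in this support. Otherwise $A=A'\oplus A''$, with $A'$ supported at $x$ and $A''$ supported outside $X$. If the extreme nonzero cohomology sheaves of $A'$ lie in degrees $a\le b$, then $f^*A'$ has nonzero cohomology in degrees $a-1$ and $b$. As $f^*A'\iso\so_x\oplus\so_x[-1]$, we get $a=b=1$, so $\Hom^{-1}(A',A)=0$. On the other hand $A'\in\cA_0$, so
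\[\Hom^{-1}(A',A)\iso\Hom^{-1}(f^*A',\so_x)\ne0.\]
This proves the claim.

Taking $x$ general, we find an irreducible component $Z_0$ of $Z$ which strictly contains $\Delta$. Since $X\times X$ is a Cartier divisor, $\dim Z_0=d+1$ and $Z_0\cdot(X\times X)=e\Delta$ with $e>0$. The correspondence $Z_0$ thus gives a map $H^d(X,\so_X)\to H^d(Y,\so_Y)$ whose composition with restriction to $X$ is multiplication by $e$. But in the exact sequence
\[H^d(Y,\so_Y)\to H^d(X,\so_X)\to H^{d+1}(Y,\omega_Y)\to H^{d+1}(Y,\so_Y)=0\]
the two middle terms are one-dimensional. So the restriction map is zero, a contradiction.
\end{proof}

\begin{theo}\label{proj}
Let $f\colon X\mono\Ps^n$ be a smooth complex hypersurface of degree $n+1$, with $n\ge4$. Then $f^*$ induces a bijection from the full exceptional sequences in $\Db(\Ps^n)$ to the nondegenerate factorizations of $\Lb_{\so_X(-n-1)[2]}$. In particular each of these has length $n+1$.
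\end{theo}

\begin{proof}
Write $\Ps=\Ps^n$ and $F=f^*$, and note that $d=n-1\ge3$. For $j\le1$ we have $\Hom^j(\id,C)=0$ by (A3), and
\[\Hom^j(\id,C^2)\iso\bigoplus_{p+q=j+2}H^q(\Ps,\Omega_\Ps^{n-p}(-n-1))=0\]
by the Hochschild--Kostant--Rosenberg theorem and Bott's formula. By \ref{onedim}, pointed and nondegenerate factorizations are the same. So the map is well defined by \ref{prod}.

Every autoequivalence $\alpha$ of $\Db(\Ps)$ is composed of an automorphism, a line bundle and a shift \cite{BO}. If $f^*\alpha\iso f^*$, all three are trivial. Hence the map is injective by \ref{twoseq}.

For surjectivity, take a pointed factorization and its functor $F'\colon\cD\to\Db(X)$. We will construct a fully faithful functor $\Phi\colon\Db(\Ps)\to\cD$ with $R'\iso\Phi f_*$. Taking left adjoints gives $F'\iso f^*\Phi^L$, and \ref{equiv} then concludes the proof.

\emph{Step 1: infinitesimal data.} By \eqref{dirtw} there is an isomorphism $F'R'\iso f^*f_*$ compatible with the counits. Consider the map
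\[\Hom^j(\id_\cD,\id_\cD)\to\Hom^j(R',R')\iso\Hom^j(F'R',\id).\]
Under the isomorphism $\Hom^j(R',R')\iso\Hom^j(\id,R'F')$ it is composition with the unit. By \ref{serre} and (A3), $\Hom^j(\id,C')=0$ for $j\ne d$, so the map is bijective for $j\le1$. The same holds for $f^*$. Hence $\Hom^j(\id_\cD,\id_\cD)$ is $0$ for $j<0$ and $\C$ for $j=0$, and we get an isomorphism of vector spaces
\[\mathfrak g:=\Hom^1(\id_\cD,\id_\cD)\iso H^0(\Ps,T_\Ps).\]

For $x\in X$ put $Q_x:=R'\so_x$. Then
\begin{equation}\label{points}
\Hom^*(Q_x,Q_{x'})\iso\Hom^*(F'R'\so_x,\so_{x'})\iso\Hom^*_\Ps(\so_x,\so_{x'}).
\end{equation}
All these identifications come from the same isomorphism $F'R'\iso f^*f_*$. So the evaluation $\mathfrak g\to\Hom^1(Q_x,Q_x)$ becomes the evaluation $H^0(\Ps,T_\Ps)\to T_x\Ps$. By compatibility with the counits, the map $R'\colon\Hom^1(\so_x,\so_x)\to\Hom^1(Q_x,Q_x)$ becomes the inclusion $T_xX\subset T_x\Ps$. In particular the evaluation maps are surjective, and their kernels $\mathfrak h_x\subset\mathfrak g$ satisfy
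\begin{equation}\label{stab}
\bigcap_{x\in X}\mathfrak h_x=0,\qquad\mathfrak h_x+\mathfrak h_{x'}=\mathfrak g\quad\text{for }x\ne x'.
\end{equation}

\emph{Step 2: an open orbit.} Let $\mathcal M$ be the moduli space of simple objects of $\cD$, and let $G$ be the identity component of $\Aut(\cD)$, as in (A6). The Lie algebra of $G$ is $\mathfrak g$. The kernel of $R'$ defines a morphism $i\colon X\to\mathcal M$, $x\mapsto Q_x$. By step 1 it is injective on points and on tangent vectors.

If $H\subseteq G$ is the stabilizer of some $Q_x$, then $G/H\to\mathcal M$ is a monomorphism from a smooth scheme which is bijective on tangent spaces. So it is \'etale, hence an open immersion. The orbits of the $Q_x$ are thus open, and as $X$ is connected they coincide. We obtain a closed embedding $i\colon X\mono W$ in a homogeneous space $W=G/H$ of dimension $n$. Moreover
\begin{equation}\label{tangent}
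i^*T_W\iso f^*T_\Ps,
\end{equation}
because both are the quotient of $\mathfrak g\otimes\so_X$ by the subbundle with fibres $\mathfrak h_x$.

\emph{Step 3: $W$ is projective.} By \eqref{stab}, $G$ acts on $W$ with finite kernel. So $H$ acts with finite kernel on a large infinitesimal neighbourhood of its fixed point, and is therefore affine. In the largest connected affine subgroup of $G$, choose a parabolic subgroup $P$ which is minimal among those containing the identity component $H^\circ$. By Chevalley's structure theorem $G/P$ is projective.

The image $\bar H$ of $H^\circ$ in $P/R_u(P)$ lies in no proper parabolic subgroup, so it is reductive by the Borel--Tits theorem. Thus $P/H^\circ$ maps to the affine scheme $(P/R_u(P))/\bar H$, with fibres homogeneous under a unipotent group. Hence the fibres of $G/H^\circ\to G/P$ contain no complete curve.

Since $X$ is simply connected, $i$ lifts to $G/H^\circ$, and the induced morphism $p\colon X\to G/P$ is finite. So $\dim G/P\ge n-1$. Suppose that equality holds. As $X$ is not homogeneous, $p$ is not an isomorphism, so $p(x)=p(x')$ for some $x\ne x'$. Then $\mathfrak h_x+\mathfrak h_{x'}$ lies in the Lie algebra of the stabilizer of $p(x)$, against \eqref{stab}. Therefore $\dim G/P=n$, so $P=H^\circ$ and $W$ is projective.

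\emph{Step 4: $W$ is $\Ps^n$.} By \eqref{tangent}, both $i^*\omega_W^{-1}$ and the normal bundle of $X$ in $W$ are isomorphic to $\so_X(n+1)$. Every subvariety of $W$ has a translate meeting $X$, so $X$ is ample by the Nakai--Moishezon criterion. The Lefschetz theorem gives $\Pic(W)\iso\Pic(X)=\mathbb Z\cdot\so_X(1)$. Hence $W$ is a Fano variety of dimension $n$ and index $n+1$, and so it is a projective space by the Kobayashi--Ochiai theorem. Both $i$ and $f$ are given by the complete linear system of $\so_X(1)$, so we can identify $W$ with $\Ps$ and $i$ with $f$.

The homomorphism $G\to\mathrm{PGL}_{n+1}$ has finite kernel and the dimensions agree, so it is surjective. Thus $G$ can move any pair of points $w,w'\in\Ps$ into $X$. Writing $Q_w$ for the object corresponding to $w$, we deduce from \eqref{points} that
\begin{equation}\label{allpoints}
\Hom^*(Q_w,Q_{w'})\iso\Hom^*_\Ps(\so_w,\so_{w'}).
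\end{equation}

\emph{Step 5: the functor.} Every $\mathbb G_m$-gerbe on $\Ps$ is trivial. So there is a universal family on $W=\Ps$, that is, a functor $\Phi\colon\Db(\Ps)\to\cD$ with $\Phi\so_w\iso Q_w$. It is fully faithful by \eqref{allpoints} and (A7). The families $\Phi f_*$ and $R'$ define the same morphism $X\to\mathcal M$, so they differ by a line bundle on $X$. This line bundle extends to $\Ps$, and after twisting $\Phi$ by the extension we have $R'\iso\Phi f_*$.
\end{proof}

\begin{rema}\label{open}
Theorem \ref{proj} is false for $n=2$: tensor the factorization $(\so_X,\so_X(1),\so_X(2))$ by a line bundle of degree one. For $n\ge4$ we have not been able to decide whether the word ``nondegenerate'' can be dropped. The same question remains in \ref{mthm}(3) when $\omega_X$ is torsion. A positive answer requires showing that $\id$ has no factorization, since such a factorization could be appended to any other one.
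\end{rema}

\appendix

\section{Saturated categories and adjunctions}

A dg category is \emph{saturated} if it is smooth, proper, pretriangulated and idempotent complete. Examples are $\Db(Y)$ for a variety $Y$, admissible subcategories of saturated categories, and proper pretriangulated categories with a full exceptional sequence; see \cite{TV,O}. A sequence $(\E_0,\dots,\E_m)$ is \emph{exceptional} if $\Hom^*(\E_i,\E_i)=\K$ and $\Hom^*(\E_j,\E_i)=0$ for $i<j$, and it is \emph{full} if it generates the category. We write $\Ind\cA$ for the category of all dg modules over $\cA$, so that $\Ind\Db(Y)=\Dqc(Y)$. We use the following facts.

\begin{enumerate}
\item[(A1)] Every functor $F\colon\cA\to\mathfrak B$ has both adjoints, and $R\iso\Se_\cA L\Se_{\mathfrak B}^{-1}$. The category of functors $\Db(Y)\to\Db(X)$ is $\Db(X\times Y)$ \cite{T}.

\item[(A2)] An object $A\in\Ind\cA$ lies in $\cA$ if $\Hom^*(A',A)$ is finite-dimensional for all $A'$ in a set of generators of $\cA$ \cite[\S2]{TV}. Taking the $A'$ in the image of $L$, we see that if $F$ is conservative and $FA\in\Db(X)$, then $A\in\cA$.

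\item[(A3)] The space $\Hom^*(\id,\Se_\cA)$ is the Hochschild homology of $\cA$, which is additive for semiorthogonal decompositions (see \cite{Ku}). If $\cA$ has a full exceptional sequence, it is concentrated in degree $0$. Hence $\Hom^j(\id,\Sigma)=0$ for $j\ne d$.

\item[(A4)] If $\T_F$ is an equivalence and the natural morphism $L\T_F[-1]\to R$ is an isomorphism, then $C$ is an equivalence and $R\iso CL$ \cite[Theorem 5.1]{AL}. The cotwist of \cite{AL} is our $C[-1]$.

\item[(A5)] The extension of $F\colon\cA\to\Db(X)$ to $\Ind\cA$ preserves limits and colimits. It factors through a comparison functor from $\Ind\cA$ to the category of modules over the monad $FL$ on $\Dqc(X)$. If $F$ is conservative, the comparison functor is an equivalence \cite[Theorem 4.7.3.5]{L}.

\item[(A6)] Let $\K=\C$, and call $Q\in\cA$ \emph{simple} if $\Hom^j(Q,Q)$ is $0$ for $j<0$ and $\C$ for $j=0$. Simple objects form a $\mathbb G_m$-gerbe over a quasi-separated algebraic space $\mathcal M$, locally of finite type, with tangent spaces $\Hom^1(Q,Q)$. The autoequivalences of $\cA$ form a group scheme, locally of finite type, acting on $\mathcal M$. If $\id_\cA$ is simple, its Lie algebra is $\Hom^1(\id,\id)$, and the differential of the orbit map at $Q$ is evaluation at $Q$. See \cite[\S3]{TV}.

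\item[(A7)] Let $\K=\C$ and let $\cA$ have a full exceptional sequence. A functor $\Phi\colon\Db(Y)\to\cA$ is fully faithful if $\Hom(\Phi\so_y,\Phi\so_y)=\C$ for all $y$, and $\Hom^j(\Phi\so_y,\Phi\so_{y'})=0$ unless $y=y'$ and $0\le j\le\dim Y$. This is the Bondal--Orlov criterion \cite[Proposition 7.1]{H}, which applies because $\cA$ embeds in the derived category of a variety \cite[Theorem 5.8]{O}.
\end{enumerate}

\begin{thebibliography}{Sei}

\bibitem[AA]{AA} N. Addington, P. S. Aspinwall, \emph{Categories of massless D-branes and del Pezzo surfaces}, J. High Energy Phys. (2013), no. 7, 176.

\bibitem[AL]{AL} R. Anno, T. Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.

\bibitem[Ba]{Ba} F. Barbacovi, \emph{On the composition of two spherical twists}, arXiv:2006.06016.

\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

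\bibitem[Ca]{Ca} A. Canonaco, \emph{Exceptional sequences and derived autoequivalences}, arXiv:0801.0173.

\bibitem[CK]{CK} A. Canonaco, R. L. Karp, \emph{Derived autoequivalences and a weighted Beilinson resolution}, J. Geom. Phys. \textbf{58} (2008), 743--760.

\bibitem[Ch]{Ch} M. Christ, \emph{Spherical monadic adjunctions of stable infinity categories}, arXiv:2010.05294.

\bibitem[HS]{HS} D. Halpern-Leistner, I. Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016), 1264--1299.

\bibitem[H]{H} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[KO]{KO} S. Kuleshov, D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

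\bibitem[KP]{KP} A. Kuznetsov, A. Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[L]{L} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[N]{N} A. Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem[NV]{NV} A. Nordskova, M. Van den Bergh, \emph{Groups generated by spherical twists on K3 surfaces and full exceptional collections on Fano threefolds}, arXiv:2412.06023.

\bibitem[O]{O} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016), 59--105.

\bibitem[Se]{Se} E. Segal, \emph{All autoequivalences are spherical twists}, Int. Math. Res. Not. (2018), 3137--3154.

\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[ST]{ST} P. Seidel, R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

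\bibitem[T]{T} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[TV]{TV} B. To\"en, M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444.

\end{thebibliography}

\end{document}
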